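# Sawyer's mixed weak-type inequality: arbitrary weights, sharp constants and a characterization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Ombrosi and Pérez proved that $\|Tf/v\|_{L^{1,\infty}(uv)}\le C\|f\|_{L^1(u)}$ for $u\in A_1$ and $v\in A_\infty$, where $T$ is the maximal operator or a Calderón–Zygmund operator. We strengthen this in three ways. First, we allow an arbitrary $u$, with an Orlicz maximal function $M_\Phi u$ on the right, and we find exactly which $\Phi$ work. Second, we show that the sharp constant is $[u]_{A_1}^2[v]_{A_p}$, which disproves a conjecture of Ombrosi, Pérez and Recchi. Third, among weights with $\log v\in BMO$, we replace $A_\infty$ by a necessary and sufficient covering condition. This proves a conjecture of Li, Ombrosi and Pérez in that class. We also show that their conjecture is false in general.

## 1. Introduction

Let $\mathcal N_T(u,v)$ be the least constant in the following inequality on $\mathbb R^n$:
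$$\Big\|\frac{Tf}{v}\Big\|_{L^{1,\infty}(uv)}\le \mathcal N_T(u,v)\int|f|\,u. \tag{1.1}$$
Replacing $f$ by $fv$ gives the other customary form. We write $M$ for the Hardy–Littlewood maximal operator over cubes, and
$$f(Q)=\int_Qf,\qquad \langle f\rangle_Q=\frac{f(Q)}{|Q|},\qquad [v]_{A_\infty}=\sup_Q\frac1{v(Q)}\int_QM(v\chi_Q).$$

### Previous results

Sawyer [S] proved (1.1) for $M$ on the line when $u,v\in A_1$. Cruz-Uribe, Martell and Pérez [CMP] extended it to $\mathbb R^n$ and to Calderón–Zygmund operators. Li, Ombrosi and Pérez [LOP] proved it for all $u\in A_1$ and $v\in A_\infty$. The best further results known to us are as follows.

**The weight $u$.** For general $u$ and $v\in A_\infty$, one cannot replace $u$ on the right of (1.1) by $Mu$, or even by $M^2u$ (Ombrosi and Pérez [OP]). There are positive results for $v\in RH_\infty$, with a maximal operator taken relative to a measure that depends on $v$. See Ayala, Berra and Pradolini [ABP] and the references there.

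**The constant.** For $u\in A_1$ and $v\in A_p$, [LOP] gives
$$\mathcal N_M(u,v)\lesssim [u]_{A_1}[v]_{A_\infty}\Big([u]_{A_1}[v]_{A_\infty}+[u]_{A_\infty}\max\{p,\log(e+[v]_{A_p})\}\Big).\tag{1.2}$$
In terms of $A_1$ constants alone, the bounds of [LOP] are $[u]_{A_1}^2[v]_{A_1}^2$ for $M$ and $[u]_{A_1}^3[v]_{A_1}^2\log(e+[v]_{A_1})$ for Calderón–Zygmund operators. That paper asks for a proof for the latter that avoids extrapolation.

Ombrosi, Pérez and Recchi proved the lower bound $[u]_{A_1}[v]_{A_1}$ and conjectured that it is the true order [OPR, Conjecture 1.10]. Other bounds hold under the stronger hypothesis $uv\in A_\infty$ [CR]. When $uv=1$, the sharp constant is $[u]_{A_1}^2$ [LLOR].

For $u=1$, [OPR] gives $[v]_{A_p}\max\{p,\log(e+[v]_{A_p})\}$ for both kinds of operator, and $[v]_{A_1}$ for $M$. The bound $[v]_{A_1}$ for Calderón–Zygmund operators appears in the recent preprint [X]. We claim no novelty for the case $u=1$, $p=1$.

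**The weight $v$.** For $M$, the inequality also holds for $v=|x|^{-nr}$ with $r>1$, and it fails for $r=1$; see [OP]. It is conjectured in the introduction of [LOP] that $\mathcal N_M(1,v)<\infty$ implies $\mathcal N_M(u,v)<\infty$ for all $u\in A_1$, with a bound in terms of $[u]_{A_1}$ and $\mathcal N_M(1,v)$.

### New results

A family $\mathcal S$ of cubes from a dyadic grid is *sparse* if there are pairwise disjoint sets $E_Q\subset Q$ with $|E_Q|\ge|Q|/2$. Put $A_{\mathcal S}f=\sum_{Q\in\mathcal S}\langle f\rangle_Q\chi_Q$.

We call $T$ *sparsely dominated* if there are $C_T$ and $J$ such that every bounded, compactly supported $f$ admits sparse families $\mathcal S_1,\dots,\mathcal S_J$ with
$$|Tf|\le C_T\sum_{j=1}^JA_{\mathcal S_j}|f|\quad\text{a.e.}$$
This holds for $M$, for Calderón–Zygmund operators with Dini-continuous kernels, and for their maximal truncations [La, Le, LN].

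Throughout, $T$ is sparsely dominated and $f$ is bounded with compact support. For $M$ the results extend to all $f$ by monotone convergence. Constants in $\lesssim$ depend only on $n$, $C_T$ and $J$.

A *Young function* is a convex, strictly increasing $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$, normalized by $\Phi(1)=1$. Put
$$\|u\|_{\Phi,Q}=\inf\{\lambda>0:\langle\Phi(u/\lambda)\rangle_Q\le1\},\qquad M_\Phi u(x)=\sup_{Q\ni x}\|u\|_{\Phi,Q},\qquad \kappa_\Phi=1+\int_1^\infty\frac{dt}{\Phi(t)}.$$

**Theorem A (arbitrary $u$).** *Let $v\in A_p$, $1\le p<\infty$, and let $\kappa_\Phi<\infty$. For every measurable $u\ge0$,*
$$\Big\|\frac{Tf}{v}\Big\|_{L^{1,\infty}(uv)}\lesssim[v]_{A_\infty}\Big(p\,\kappa_\Phi+\log\Big(e+\frac{[v]_{A_p}}{[v]_{A_\infty}}\Big)\Big)\int|f|\,M_\Phi u .$$
*If $\kappa_\Phi=\infty$, then no bound of the form $C\int|f|M_\Phi u$ holds for $T=M$ and $v(x)=\operatorname{dist}(x_1,\mathbb Z)\in A_3$.*

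In particular $M_{L(\log L)^{1+\varepsilon}}u$, and hence $M^3u$, works for every $v\in A_\infty$.

**Theorem B (sharp constant).** *For $u\in A_1$ and $v\in A_p$, $1\le p<\infty$,*
$$\mathcal N_T(u,v)\lesssim[u]_{A_1}[v]_{A_\infty}\Big(p[u]_{A_\infty}+\log\Big(e+\frac{[v]_{A_p}}{[v]_{A_\infty}}\Big)\Big)\lesssim p\,[u]_{A_1}^2[v]_{A_p}.$$
*There are absolute constants $c,C_0>0$ such that, for all $s,t\ge C_0$, some weights with $[u]_{A_1}\le s$ and $[v]_{A_1}\le t$ satisfy $\mathcal N_M(u,v)\ge c\,s^2t$. On the line, the same lower bound holds for the Hilbert transform and the dyadic maximal operator.*

The first bound improves (1.2). Since $[v]_{A_p}\le[v]_{A_1}$, the second is optimal in both weights simultaneously for each fixed $p$. In particular, [OPR, Conjecture 1.10] is false.

In the next theorem, $v$ is positive and finite a.e. but need not be locally integrable. The hypothesis $\log v\in BMO$ is equivalent to $v^\delta\in A_\infty$ for some $\delta>0$. Put
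$$m_Q=\exp\langle\log v\rangle_Q .$$

**Theorem C (characterization).** *If $\log v\in BMO$, the following are equivalent.*

*(a) $\mathcal N_M(1,v)<\infty$.*

*(b) There is $K$ such that every finite sparse family $\mathcal S$ has a pairwise disjoint subfamily $\mathcal A$ with*
$$\sum_{Q\in\mathcal S}m_Q|Q|\le K\sum_{Q\in\mathcal A}m_Q|Q|.\tag{V}$$

*(c) There is $C_v$ such that $\|Tf/v\|_{L^{1,\infty}(uv)}\lesssim C_v\kappa_\Phi\int|f|M_\Phi u$ for all $T$, all $u\ge0$ and all $\Phi$ with $\kappa_\Phi<\infty$.*

*(d) $\mathcal N_T(u,v)<\infty$ for all $T$ and all $u\in A_1$.*

*One can take $C_v=K(1+\|\log v\|_{BMO})$, and then $\mathcal N_T(u,v)\lesssim C_v[u]_{A_1}[u]_{A_\infty}$.*

The weights satisfying these conditions include $A_\infty$. They also include $\operatorname{dist}(x,F)^{-\alpha}$ for $\alpha>n$ and $F$ a point, a lattice or a hyperplane (Section 4). The $BMO$ hypothesis cannot be dropped.

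**Theorem D (the conjecture of [LOP] fails in general).** *There are a weight $0<v\le1$ and a weight $u\in A_1$ with $\mathcal N_M(1,v)<\infty$ and $\mathcal N_M(u,v)=\infty$.*

Section 6 has two complements. One gives the exact dependence on $p$ when $u=1$. The other extends the theorem of [LOP] to restricted weak type $(q,q)$.

**Sources of ideas.** Sorting cubes by the ratio $\langle v\rangle_Q/\langle f\rangle_Q$ comes from [LOP]. Sparse operators were applied to mixed inequalities in [CR]. Discarding the innermost cubes of a chain is in the spirit of [DLR]. The example in §5.1 adapts one from [OP], and the profile of $u$ in §5.2 is modelled on [LLOR].

The main new step is a decomposition of $v$ on the level set that does not involve $u$. Its coefficients satisfy a Carleson condition with respect to $f\,dx$.

## 2. Standard facts

If $v\in A_p$ and $E\subset Q$, then $(|E|/|Q|)^p\le[v]_{A_p}v(E)/v(Q)$. Hence
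$$|\{x\in Q:v<\tau\langle v\rangle_Q\}|\le(\tau[v]_{A_p})^{1/p}|Q|\qquad(\tau>0).\tag{2.1}$$

We have $1\le[v]_{A_\infty}\le c_n[v]_{A_p}$. The sharp reverse Hölder inequality of [HP] states that
$$\langle u^r\rangle_Q^{1/r}\le2\langle u\rangle_Q\quad\text{for}\quad r=1+\frac1{c_n[u]_{A_\infty}}.\tag{2.2}$$

If $\log v\in BMO$, the John–Nirenberg inequality gives
$$|\{x\in Q:|\log(v/m_Q)|>\log y\}|\le C_n\,y^{-\gamma}|Q|\qquad(y\ge1),\tag{2.3}$$
where $0<\gamma\le1$ and $1/\gamma\lesssim1+\|\log v\|_{BMO}$.

Let $\mathcal S$ be sparse and $P\in\mathcal S$. Sums over $Q\subset P$ run over cubes of $\mathcal S$ and include $P$. The disjointness of the sets $E_Q$ gives
$$\sum_{Q\subset P}\langle g\rangle_Q^a|Q|\le2\int_PM(g\chi_P)^a\qquad(g\ge0,\ a>0).\tag{2.4}$$
In particular, with $N_P=\sum_{Q\subset P}\chi_Q$,
$$\int N_P\le2|P|,\qquad\sum_{Q\subset P}v(Q)\le2[v]_{A_\infty}v(P).\tag{2.5}$$

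A *modulus* is a concave nondecreasing function $\omega:[0,\infty)\to[0,1]$ with $\omega(0)=0$, $\omega(1)=1$ and
$$D(\omega):=\int_0^1\omega(t)\frac{dt}t<\infty.$$
By concavity, $D(\omega)\ge1$ and $\omega(Ct)\le C\omega(t)$ for $C\ge1$. Comparison with an integral gives
$$\sum_{j\ge0}\omega(2^{-\theta j})\le1+\frac{D(\omega)}{\theta\log2}\le\frac{3D(\omega)}\theta\qquad(0<\theta\le1).\tag{2.6}$$

## 3. Decomposition of the level set

For $y>0$, up to a null set,
$$\{|Tf|>yv\}\subset\bigcup_{j=1}^J\{A_{\mathcal S_j}g>3v\},\qquad g=\frac{3JC_T|f|}{y}.$$
By monotone convergence, all our upper bounds therefore reduce to estimates for
$$G=\{A_{\mathcal S}f>3v\},$$
where $f\ge0$ and $\mathcal S$ is a finite sparse family. We may assume that $f(Q)>0$ for all $Q\in\mathcal S$. Fix such $f$ and $\mathcal S$.

**Lemma 1.** *Let $v$ be any positive, finite measurable function, and put*
$$F_Q=\{x\in Q:\ v(x)<N_Q(x)^2\langle f\rangle_Q\}.$$
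*There are measurable functions $h_Q$ with $0\le h_Q\le\chi_{F_Q}$ such that*
$$v\chi_G=\sum_{Q\in\mathcal S}\langle f\rangle_Q\,h_Q.\tag{3.1}$$

*Proof.* The cubes of $\mathcal S$ that contain $x$ form a chain. Along it, from the smallest cube up, $N_Q(x)$ takes the values $1,2,3,\dots$. Hence
$$\sum_{Q\ni x,\ x\notin F_Q}\langle f\rangle_Q\le v(x)\sum_{k\ge1}k^{-2}\le2v(x).$$
So the function $\Sigma=\sum_Q\langle f\rangle_Q\chi_{F_Q}$ exceeds $v$ on $G$. Put $h_Q=v/\Sigma$ on $F_Q\cap G$, and $h_Q=0$ elsewhere. ∎

Put $\eta_Q=\langle h_Q\rangle_Q\in[0,1]$. Integrating (3.1) gives $v(G)=\sum_Q\eta_Qf(Q)$. It also gives, for every $\mathcal F\subset\mathcal S$,
$$\sum_{Q\in\mathcal F}\eta_Qf(Q)\le v\Big(\bigcup_{Q\in\mathcal F}Q\Big).\tag{3.2}$$
Let $\lambda>0$. Since $F_Q\subset\{N_Q>\lambda\}\cup\{v<\lambda^2\langle f\rangle_Q\}$, (2.5) gives
$$\eta_Q\le\frac2\lambda+\frac{|\{x\in Q:v<\lambda^2\langle f\rangle_Q\}|}{|Q|}.\tag{3.3}$$
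Since $h_Q\le\min\{1,v/\langle f\rangle_Q\}$ by (3.1), we also have
$$\eta_Q\le\frac1\lambda+\frac{|\{x\in Q:v>\langle f\rangle_Q/\lambda\}|}{|Q|}.\tag{3.4}$$

**Proposition 2.** *Let $\omega$ be a modulus, and let $C_n$ be a sufficiently large dimensional constant. Consider either of the following cases.*

*(i) $v\in A_p$, and $\Lambda=C_n[v]_{A_\infty}\big(pD(\omega)+\log(e+[v]_{A_p}/[v]_{A_\infty})\big)$.*

*(ii) $\log v\in BMO$, (V) holds, and $\Lambda=C_nK(1+\|\log v\|_{BMO})D(\omega)$.*

*Then there are pairwise disjoint sets $Z_Q\subset Q$ with*
$$\omega(\eta_Q)f(Q)=\Lambda f(Z_Q)\qquad(Q\in\mathcal S).\tag{3.5}$$

*Proof.* It suffices to prove the Carleson condition
$$\sum_{Q\subset R}\omega(\eta_Q)f(Q)\le\Lambda f(R)\qquad(R\in\mathcal S).\tag{3.6}$$
Indeed, as in [LN], we then choose the sets from the smallest cubes up. When $R$ is reached, (3.6) shows that $R\setminus\bigcup_{Q\subsetneq R}Z_Q$ has $f\,dx$-measure at least $\omega(\eta_R)f(R)/\Lambda$. As $f\,dx$ has no atoms, this set contains a suitable $Z_R$.

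Fix $R\in\mathcal S$ and write $D=D(\omega)$.

*Case (i).* Write $B=[v]_{A_\infty}$ and $W=[v]_{A_p}$. For $l\in\mathbb Z$ let
$$\mathcal S_l=\{Q\in\mathcal S:\ Q\subset R,\ 2^lf(Q)\le v(Q)<2^{l+1}f(Q)\},\qquad\sigma_l=\sum_{Q\in\mathcal S_l}\omega(\eta_Q)f(Q).$$
The maximal cubes $P$ of $\mathcal S_l$ are disjoint, so $\sum_Pv(P)\le2^{l+1}f(R)$. By (2.5) and (3.2),
$$\sum_{Q\in\mathcal S_l}f(Q)\le2^{-l}\sum_{Q\in\mathcal S_l}v(Q)\le4Bf(R),\qquad\sum_{Q\in\mathcal S_l}\eta_Qf(Q)\le2^{l+1}f(R).\tag{3.7}$$
The numbers $f(Q)/(4Bf(R))$, $Q\in\mathcal S_l$, have sum at most $1$, and $\omega(0)=0$. Jensen's inequality therefore gives
$$\sigma_l\le4B\,\omega(2^l/B)\,f(R).$$
By (2.6), the indices with $2^l\le B$ contribute at most $12BDf(R)$. The indices with $B<2^l\le W$ contribute at most $4B(1+\log_2^+(W/B))f(R)$.

Now let $y=2^l/W>1$ and $Q\in\mathcal S_l$. Apply (3.3) with $\lambda=y^{1/4}$. Since $\lambda^2\langle f\rangle_Q\le y^{-1/2}W^{-1}\langle v\rangle_Q$, (2.1) gives
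$$\eta_Q\le2y^{-1/4}+y^{-1/(2p)}\le3y^{-1/(4p)}.$$
By (3.7), $\sigma_l\le12B\,\omega(y^{-1/(4p)})f(R)$. By (2.6), these indices contribute at most $144\,pBDf(R)$. Adding the three ranges proves (3.6).

*Case (ii).* This time let
$$\mathcal S_l=\{Q\in\mathcal S:\ Q\subset R,\ 2^l\langle f\rangle_Q\le m_Q<2^{l+1}\langle f\rangle_Q\}.$$
Condition (V) applied to $\mathcal S_l$ gives a disjoint subfamily $\mathcal A$ with
$$\sum_{Q\in\mathcal S_l}f(Q)\le2^{-l}K\sum_{Q\in\mathcal A}m_Q|Q|\le2Kf(R).$$
Let $Q\in\mathcal S_l$.

- If $l\ge0$, use (3.3) with $\lambda=2^{l/4}$. Then $\lambda^2\langle f\rangle_Q\le2^{-l/2}m_Q$.
- If $l<0$, use (3.4) with $\lambda=2^{(|l|-1)/2}$. Then $\langle f\rangle_Q/\lambda>\lambda m_Q$.

In both cases (2.3) gives $\eta_Q\lesssim2^{-\gamma|l|/4}$. By (2.6),
$$\sum_{Q\subset R}\omega(\eta_Q)f(Q)\lesssim Kf(R)\sum_{l\in\mathbb Z}\omega(2^{-\gamma|l|/4})\lesssim\frac{KD}\gamma f(R).$$
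This is (3.6). ∎

## 4. The upper bounds and the characterization

### The inequality in Theorem A, and (b) ⇒ (c) in Theorem C

Put $\omega(t)=t\,\Phi^{-1}(1/t)$ for $0<t\le1$, with $\omega(0)=0$ and $\omega=1$ on $[1,\infty)$. Since $\Phi^{-1}$ is concave and vanishes at $0$, the function $\omega$ is concave and nondecreasing. By the layer-cake formula,
$$D(\omega)=\int_0^1\Phi^{-1}(1/t)\,dt=\int_0^\infty\min\{1,1/\Phi(y)\}\,dy=\kappa_\Phi.\tag{4.1}$$
So $\omega$ is a modulus.

Suppose $\eta_Q>0$ and $\lambda>\|u\|_{\Phi,Q}$. Jensen's inequality for the probability measure $h_Q\,dx/(\eta_Q|Q|)$ gives
$$\Phi\Big(\frac{\langle h_Qu\rangle_Q}{\eta_Q\lambda}\Big)\le\frac{\langle h_Q\Phi(u/\lambda)\rangle_Q}{\eta_Q}\le\frac1{\eta_Q}.$$
Hence $\langle h_Qu\rangle_Q\le\omega(\eta_Q)\|u\|_{\Phi,Q}$. Cubes with $\eta_Q=0$ contribute nothing. By (3.1) and (3.5),
$$\int_Guv=\sum_Qf(Q)\langle h_Qu\rangle_Q\le\Lambda\sum_Qf(Z_Q)\|u\|_{\Phi,Q}\le\Lambda\int f\,M_\Phi u.$$
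The two values of $\Lambda$ in Proposition 2 give the two assertions. ∎

### The upper bounds in Theorem B, and (c) ⇒ (d)

Take $\Phi(t)=t^r$ with $r$ as in (2.2). Then $\kappa_\Phi=r'\lesssim[u]_{A_\infty}$ and $M_\Phi u\le2[u]_{A_1}u$ a.e. This gives the first bound in Theorem B, and also (c) ⇒ (d) with the stated constant.

The second bound in Theorem B follows from $B\log(e+W/B)\le B+W\lesssim W$ and $[u]_{A_\infty}\lesssim[u]_{A_1}$. ∎

### The rest of Theorem C

The implication (d) ⇒ (a) is trivial, so it remains to prove (a) ⇒ (b).

Let $\mathcal S$ be a finite sparse family. Starting from its smallest cubes, define
$$c_Q=\Big(m_Q|Q|-\sum_{P\subsetneq Q}c_P\Big)^+,\qquad g=\sum_{Q\in\mathcal S}c_Q\frac{\chi_Q}{|Q|}.$$
Then $\sum_{P\subset Q}c_P\ge m_Q|Q|$, with equality whenever $c_Q>0$. Let $\mathcal A$ consist of the maximal cubes among those with $c_Q>0$. These are pairwise disjoint, and
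$$\langle g\rangle_Q\ge m_Q\quad(Q\in\mathcal S),\qquad\|g\|_1=\sum_{Q\in\mathcal A}m_Q|Q|.$$

Put $L=\exp(4\|\log v\|_{BMO})$. By Chebyshev's inequality, $L^{-1}\le v/m_Q\le L$ on $Q$ outside a set of measure at most $|Q|/4$. So these inequalities hold on a set $E_Q'\subset E_Q$ with $|E'_Q|\ge|Q|/4$. The sets $E_Q'$ are disjoint, and $Mg\ge m_Q\ge v/L$ on $E'_Q$. Therefore
$$\sum_{Q\in\mathcal S}m_Q|Q|\le4L\sum_{Q\in\mathcal S}v(E'_Q)\le4L\,v(\{Mg\ge v/L\})\le4L^2\mathcal N_M(1,v)\|g\|_1 .$$
This is (V) with $K=4L^2\mathcal N_M(1,v)$. ∎

### Examples for condition (V)

If $v\in A_\infty$, then $m_Q\approx\langle v\rangle_Q$, and (2.5) gives (V) with $\mathcal A$ the maximal cubes of $\mathcal S$.

If $v=|x|^{-n}$, then $m_Q|Q|$ is constant along the chain of cubes $[0,2^k)^n$, so (V) fails.

Finally, let $F\ne\emptyset$ be closed. Suppose that for some $C,\theta>0$, all cubes $Q$ and all $0<\tau<1$,
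$$|\{x\in Q:\operatorname{dist}(x,F)<\tau\ell(Q)\}|\le C\tau^\theta|Q|,$$
where $\ell(Q)$ is the side length. Points, lattices and hyperplanes have this property. Let $v=\operatorname{dist}(\cdot,F)^{-\alpha}$ with $\alpha>n$.

Call $Q$ *near* if $\operatorname{dist}(Q,F)\le\ell(Q)$, and *far* otherwise. On a far cube, $v\approx m_Q$. On a near cube, $|\log(\operatorname{dist}(\cdot,F)/\ell(Q))|$ has bounded mean, so $m_Q|Q|\approx\ell(Q)^{n-\alpha}$. In particular $\log v\in BMO$.

By (2.5), the sum of $m_Q|Q|$ over the far cubes of $\mathcal S$ is controlled by the sum over the maximal far cubes. The sum over the near cubes is controlled by the sum over the *minimal* near cubes $P$, because $\sum_{Q\supset P}\ell(Q)^{n-\alpha}\le C_\alpha\ell(P)^{n-\alpha}$. One of these two disjoint families therefore verifies (V).

## 5. Sharpness and counterexamples

In §5.1, §5.2 and §6.1 we work on the line. This suffices for $M$ in every dimension, because those examples use only the bound $Mf(x)\ge x^{-1}\int_0^xf$ for $x>0$.

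To pass to $\mathbb R^n$, regard the weights as functions of $x_1$ and replace $f$ by $f(x_1)\chi_{[0,L]^{n-1}}(x_2,\dots,x_n)$. The $A_p$ constants and $M_\Phi u$ are unchanged, and the same lower bound holds on $(0,L]^n$. Both sides of the inequality are multiplied by $L^{n-1}$. Then let $L\to\infty$.

For $j\in\mathbb Z$ put $I_j=[j-\frac12,j+\frac12)$ and $\rho_j=1+|j|$. If $\mathcal J$ is a finite set of consecutive integers, $\rho=\max_{j\in\mathcal J}\rho_j$ and $0\le\beta<1$, then
$$\frac1{\#\mathcal J}\sum_{j\in\mathcal J}\rho_j^{-\beta}\le\frac2\rho\sum_{i=1}^\rho i^{-\beta}\le\frac{2\rho^{-\beta}}{1-\beta}.\tag{5.1}$$
The first inequality follows from $\#\mathcal J\ge\rho$ if $0\in\mathcal J$, and from monotonicity otherwise.

**Lemma 3.** *Let $\Gamma\ge1$ and $0\le\beta<1$. Let $\phi_j:(0,\frac12]\to[1,\infty)$ be nonincreasing functions with*
$$\phi_j(\tfrac14)\le4,\qquad\frac1y\int_0^y\phi_j\le\Gamma\phi_j(y)\quad(0<y\le\tfrac12).$$
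*Define $w(x)=\rho_j^{-\beta}\phi_j(|x-j|)$ on $I_j$. Then $[w]_{A_1}\le72\,\Gamma/(1-\beta)$.*

*Proof.* Let $I$ be an interval.

Suppose first that $I\subset I_j$, and put $y=\sup_I|x-j|$. The mean of $\phi_j(|x-j|)$ over $I$ is at most $\frac2y\int_0^y\phi_j$. This follows from $|I|\ge y$ if $j\in I$, and from monotonicity otherwise. So $\langle w\rangle_I\le2\Gamma\operatorname{ess\,inf}_Iw$.

Next suppose that $|I|\le\frac14$ and $I$ meets two cells $I_j$. Then $I$ has distance at least $\frac14$ from $\mathbb Z$, so $w$ varies on $I$ by a factor of at most $8$.

Finally suppose that $|I|>\frac14$. Then $I$ meets at most $|I|+2\le9|I|$ cells, and $w(I_j)\le4\Gamma\rho_j^{-\beta}$. If $\rho$ is the largest $\rho_j$ among these cells, then $w\ge\rho^{-\beta}$ on $I$. Now apply (5.1). ∎

In particular $\operatorname{dist}(x,\mathbb Z)^{-1/2}\in A_1$, and hence $\operatorname{dist}(x,\mathbb Z)\in A_3$.

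### 5.1. Necessity of $\kappa_\Phi<\infty$ in Theorem A

Let $v=\operatorname{dist}(\cdot,\mathbb Z)$ and $f=\chi_{[0,1]}$, and put
$$Y_j=\Big[j+\frac1{2j},\,j+\frac1j\Big],\qquad u=\sum_{j\ge4}\Phi^{-1}(j)\chi_{Y_j}.$$
We have $\int_{Y_j}\Phi(u)=\frac12$. An interval $I$ that meets $[0,1]$ meets at most $|I|$ of the sets $Y_j$. Thus $M_\Phi u\le1$ on $[0,1]$, and $\int fM_\Phi u\le1$.

On $Y_j$ we have $\frac1{2j}\le v\le\frac1j$ and $Mf\ge\frac1{2j}\ge\frac v2$. Therefore
$$\int_{\{Mf\ge v/2\}}uv\ge\sum_{j\ge4}\frac{\Phi^{-1}(j)}{4j^2}.$$
By (4.1), $\kappa_\Phi=\int_1^\infty\Phi^{-1}(y)y^{-2}dy$. So the series diverges when $\kappa_\Phi=\infty$. ∎

### 5.2. The lower bound in Theorem B

Let $s\ge3$ and $t\ge1$, and put $\delta_j=\frac14\min\{1,e^{-s}\rho_j^{2/t}\}$. For $x\in I_j$ and $y=|x-j|$, define
$$v(x)=\rho_j^{-1+1/t}\max\{y,\delta_j\}^{-1/2},\qquad u(x)=\begin{cases}s/\delta_j,&y<\delta_j,\\ 1/y,&y\ge\delta_j.\end{cases}$$

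Lemma 3 applies to $v$ with $\Gamma=2$ and $\beta=1-1/t$. So $[v]_{A_1}\le144\,t$.

For $\delta_j\le y\le\frac12$, the integral of the profile of $u$ over $(0,y)$ is
$$s+\log(y/\delta_j)\le s+\log(2e^s)\le3s.$$
Hence Lemma 3 applies to $u$ with $\Gamma=3s$ and $\beta=0$. So $[u]_{A_1}\le216\,s$.

Let $f=\chi_{[1/4,1/2]}$. Then $\int fu=\log2\le1$, and
$$Mf\ge\frac1{4\rho_j}\quad\text{on }I_j,\ j\ge1.\tag{5.2}$$
The Hilbert transform and the dyadic maximal operator satisfy (5.2) up to an absolute factor.

Consider the indices $j\ge1$ with $\rho_j\le e^{st/2}$. For these, $\delta_j=\frac14e^{-s}\rho_j^{2/t}$. On $X_j=\{|x-j|<\delta_j\}$ we therefore have
$$v=\frac{2e^{s/2}}{\rho_j},\qquad\frac{Mf}v\ge\frac{e^{-s/2}}8.$$
Also $u(X_j)=2s$. Consequently
$$\Big\|\frac{Mf}v\Big\|_{L^{1,\infty}(uv)}\ge\frac s2\sum_{2\le i\le e^{st/2}}\frac1i\ge\frac s2\Big(\frac{st}2-\log2\Big)\ge\frac{s^2t}8 .$$
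Replacing $s$ and $t$ by $s/216$ and $t/144$ completes the proof of Theorem B. ∎

### 5.3. Proof of Theorem D

On $\mathbb R^n$ put $d(x)=\operatorname{dist}(x_1,\mathbb Z)$ and $\Omega_k=\{2^k\le\|x\|_\infty<2^{k+1}\}$. For $k\ge2$ let
$$X_k=\{x\in\Omega_k:\ d(x)<k^{-2}\},\qquad X=\bigcup_{k\ge2}X_k.$$
Define $v=2^{-kn}$ on $X_k$ and $v=1$ off $X$. Let $u=d^{-1/2}\in A_1$.

Up to a null set, $\Omega_k$ is a union of unit lattice cubes, and $|\Omega_k|\approx2^{kn}$. Hence
$$v(X_k)\approx k^{-2},\qquad\int_{X_k}uv\approx k^{-1}.\tag{5.3}$$

We first show that $v(\{Mf>v\})\lesssim\|f\|_1$ for all $f$. By homogeneity, this gives $\mathcal N_M(1,v)<\infty$.

The part of the level set outside $X$ contributes at most $|\{Mf>1\}|\lesssim\|f\|_1$. If $\|f\|_1\ge2^{-n}$, the part inside $X$ contributes at most $v(X)\lesssim1\lesssim\|f\|_1$.

Suppose instead that $\|f\|_1<2^{-n}$. A cube that meets $X_k$ and has $\langle|f|\rangle_Q>2^{-kn}$ then has side less than $2^{k-1}$. So it lies in $\Omega_k^*=\Omega_{k-1}\cup\Omega_k\cup\Omega_{k+1}$. By the weak $(1,1)$ inequality,
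$$v(X_k\cap\{Mf>v\})\le2^{-kn}|\{M(f\chi_{\Omega_k^*})>2^{-kn}\}|\lesssim\int_{\Omega_k^*}|f|.$$
Summing over $k$ proves the claim.

Now take $f=4^n\chi_{[-1,1]^n}\in L^1(u)$. On $X_k$ we have $Mf\ge2^n2^{-kn}>v$. By (5.3), $\int_{\{Mf>v\}}uv\gtrsim\sum_kk^{-1}=\infty$. ∎

## 6. Two complements

### 6.1. The dependence on $p$ when $u=1$

Conjecture 1.12 of [OPR] asks for the bound $c_n[v]_{A_p}$ for the dyadic maximal operator when $u=1$, with $c_n$ independent of $p$. Theorem B gives linearity for each fixed $p$. The constant must grow with $p$, however, and we can find the exact rate.

**Theorem E.** *For $1\le p<\infty$ and $v\in A_p$,*
$$\mathcal N_T(1,v)\lesssim\log(1+p)\,[v]_{A_p}.$$
*For every $p\ge2$ there is $v\in A_p$ with $\mathcal N_M(1,v)\ge c\,(\log p)[v]_{A_p}$, where $c>0$ is absolute. On the line, the same lower bound holds for the Hilbert transform and the dyadic maximal operator.*

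*Proof of the upper bound.* Since $[v]_{A_p}$ is nonincreasing in $p$, we may assume $p\ge2$. Put
$$W=[v]_{A_p},\qquad b_Q=\langle v^{-1/(p-1)}\rangle_Q^{1-p},\qquad a_Q=\langle v^{1/2}\rangle_Q^2.$$
Then $\langle v\rangle_Q/W\le b_Q\le m_Q\le a_Q$. Since $\log(v/m_Q)$ has mean zero on $Q$,
$$\langle\log^+(m_Q/v)\rangle_Q=\langle\log^+(v/m_Q)\rangle_Q\le(a_Q/m_Q)^{1/2}\le a_Q/b_Q.$$
Two applications of Chebyshev's inequality give, for $0<\tau<1$,
$$\frac{|\{x\in Q:v<\tau b_Q\}|}{|Q|}\le\min\Big\{\tau^{1/(p-1)},\ \frac{a_Q/b_Q}{\log(1/\tau)}\Big\}.\tag{6.1}$$

Recall that $v(G)=\sum_Q\eta_Qf(Q)$. The cubes with $b_Q<2\langle f\rangle_Q$ satisfy $v(Q)\le2Wf(Q)$. By (3.2), they contribute at most $2W\|f\|_1$.

For $l\ge1$, let $\mathcal S_l$ consist of the cubes with $2^l\le b_Q/\langle f\rangle_Q<2^{l+1}$. For these, (3.3) with $\lambda=2^{l/4}$ and (6.1) give
$$\eta_Q\lesssim\theta_l\,a_Q/b_Q,\qquad\theta_l=\min\{1/l,\ 2^{-l/(4p)}\}.$$
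By (2.4) and the $L^2$ bound for $M$, we have $\sum_{Q\subset P}a_Q|Q|\lesssim v(P)$. Summing over the maximal cubes $P$ of $\mathcal S_l$, we get
$$\sum_{Q\in\mathcal S_l}\eta_Qf(Q)\lesssim\theta_l2^{-l}\sum_{Q\in\mathcal S_l}a_Q|Q|\lesssim\theta_l2^{-l}\sum_Pv(P)\lesssim\theta_lW\|f\|_1.$$
Splitting the sum at $l=p^2$ shows that $\sum_l\theta_l\lesssim\log(1+p)$.

*Proof of the lower bound.* Let $t=2^p$ and $l_j=t^{-1}\log_2\rho_j$. For each $j\ge1$ with $1\le l_j\le p$, choose $X_j\subset I_j$ of measure $1/l_j$. Put $w=2^{-l_j}$ on these sets and $w=1$ elsewhere. Define $v=\rho_j^{-1+1/t}w$ on $I_j$ for all $j\in\mathbb Z$.

On an interval of length at most $1$, the weight $v$ varies by a factor of at most $2t$.

A longer interval $I$ meets at most $3|I|$ cells. Let $\rho$ be the largest $\rho_j$ among them. Then $v\ge\rho^{-1+1/t}w$ on $I$, and $\langle v\rangle_I\le6t\rho^{-1+1/t}$ by (5.1). Since $2^y-1\le\frac32y$ on $[0,2]$, every cell satisfies
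$$\int_{I_j}\big(w^{-1/(p-1)}-1\big)\le\frac3{2(p-1)}.$$
Hence $\langle w^{-1/(p-1)}\rangle_I^{p-1}\le e^5$. Altogether $[v]_{A_p}\le6e^5t$.

On $X_j$ we have $v=1/\rho_j$. So for $f=\chi_{[1/4,1/2]}$, (5.2) gives $Mf\ge v/4$ there. Finally,
$$\sum_jv(X_j)=\sum_{2^t\le i\le2^{tp}}\frac t{i\log_2i}\ge c\,t\log p.\qquad∎$$

### 6.2. Restricted weak type

Let $1<q<\infty$. A weight $u$ belongs to $A_q^{\mathcal R}$ if
$$|E|/|Q|\le C_u\big(u(E)/u(Q)\big)^{1/q}\quad\text{whenever }E\subset Q.$$
It is well known that such weights belong to $A_{q+\varepsilon}$ for every $\varepsilon>0$. We normalize $\|f\|_{L^{q,1}(u)}=\int_0^\infty u(\{|f|>y\})^{1/q}dy$. In this subsection, constants $C$ may depend on $u$, $v$ and $q$.

**Theorem F.** *Let $u\in A_q^{\mathcal R}$. Let $v\in A_\infty$, or more generally let $\log v\in BMO$ and let (V) hold. Then*
$$\|Tf/v\|_{L^{q,\infty}(uv^q)}\le C\|f\|_{L^{q,1}(u)}.$$

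*Proof.* By (2.4), $\int N_Qg\le2\int_QM(g\chi_Q)$ for $g\ge0$. By duality, $\langle N_Q^a\rangle_Q\le C_a$ for every $0<a<\infty$.

Let $r>1$ be a reverse Hölder exponent for $u$. Where $h_Q\ne0$ we have $v\le N_Q^2\langle f\rangle_Q$. So (3.1) and Hölder's inequality with exponents $2r',2r',r$ give
$$\int_Guv^q\le\sum_Q\langle f\rangle_Q^q\int_Qh_QN_Q^{2q-2}u\le C\sum_Q\eta_Q^{1/(2r')}\langle f\rangle_Q^q\,u(Q).$$
Apply Proposition 2 with $\omega(t)=\min\{1,t\}^{1/(2r'q)}$. The last sum equals
$$\Lambda^q\sum_Q\langle f\chi_{Z_Q}\rangle_Q^q\,u(Q)\le C\sum_Q\|f\chi_{Z_Q}\|_{L^{q,1}(u)}^q\le C\|f\|_{L^{q,1}(u)}^q.$$
The first inequality is the $A_q^{\mathcal R}$ condition integrated over the level sets of $f\chi_{Z_Q}$. The second is Minkowski's inequality together with the disjointness of the sets $Z_Q$. ∎

Pérez and Roure-Perdices [PR] proved this inequality for $M$ assuming $u\in A_q^{\mathcal R}$ and $w:=uv^q\in A_\infty$. That hypothesis implies $v\in A_\infty$.

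To see this, let $r>1$ be a reverse Hölder exponent for $w$, and put $a=(qr)'/q<1/(q-1)$. Then $u\in A_{1+1/a}$, and Hölder's inequality gives
$$\langle v\rangle_Q^q\le\langle w^r\rangle_Q^{1/r}\langle u^{-a}\rangle_Q^{1/a}\le C\exp\langle\log w-\log u\rangle_Q=Cm_Q^q.$$
Hence $v\in A_\infty$. The pair $u=1$, $v=|x|^{-n/q}$ shows that Theorem F is strictly more general.
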